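\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\fy}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\, \cdot \, }
\newcommand{\tp}{\operatorname{Tp}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\rubrik}{}
\newtheorem*{tom}{\rubrik}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of the lifting theorem]{A Short Proof of the Lifting
Theorem for Toeplitz Operators between Modulation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig and Toft proved that the Toeplitz operator $\tp _\fy (\omega )$
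maps $M^{p,q}_{(\omega _0)}$ isomorphically onto
$M^{p,q}_{(\omega _0/\omega )}$ for all moderate weights $\omega ,\omega _0$
and all $p,q\in [1,\infty ]$. We give a short, elementary proof and a formula
for the inverse. A weighted short-time Fourier transform turns
$\tp _\fy (\omega )$ into the identity plus a skew-adjoint integral operator,
and this operator is inverted with Young's inequality and a Neumann series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

A lifting theorem says that a change of weight in a scale of function spaces
is carried out by a concrete invertible operator. For weighted Lebesgue spaces
this operator is a multiplication, and for Sobolev spaces it is a power of
$1-\Delta$. For modulation spaces the weight is a function on phase space, and
the natural candidate is a Toeplitz operator.

Fix a window $\fy \in \mathscr S(\rr d)\setminus \{0\}$, and put
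$\fy _X(y)=e^{i\langle y,\xi \rangle }\fy (y-x)$ for $X=(x,\xi )\in \rr {2d}$.
The \emph{short-time Fourier transform} of $f\in \mathscr S'(\rr d)$ is
$$
V_\fy f(X)=(2\pi )^{-d/2}(f,\fy _X),
$$
where $(\cdo ,\cdo )$ extends the scalar product of $L^2$. A positive
measurable function $\omega$ on $\rr {2d}$ is a \emph{moderate weight} if
$\omega (X+Y)\le C\eabs X^N\omega (Y)$ for some $C$ and $N$, where
$\eabs X=(1+|X|^2)^{1/2}$. The \emph{modulation space} $M^{p,q}_{(\omega )}$
consists of the $f\in \mathscr S'(\rr d)$ for which $\omega \, V_\fy f$ lies in
the mixed-norm space $L^{p,q}(\rr {2d})$. The \emph{Toeplitz operator} with
symbol $\omega$ is given by
\begin{equation}\label{toeplitz}
(\tp _\fy (\omega )f,g)=(\omega \, V_\fy f,V_\fy g),\qquad
f\in \mathscr S'(\rr d),\ g\in \mathscr S(\rr d).
\end{equation}

Lifting by Toeplitz operators was first obtained for Shubin weights \cite{BCG}
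and for hypoelliptic weights \cite{BT}. Cordero and Gr\"ochenig \cite{CG}
conjectured that the symbol need not be smooth. The conjecture was settled by
the main theorem of \cite{GT1}.

\begin{thm}[Gr\"ochenig and Toft]\label{main}
Let $\fy \in \mathscr S(\rr d)\setminus \{0\}$, let $\omega$ and $\omega _0$ be
moderate weights on $\rr {2d}$, and let $p,q\in [1,\infty ]$. Then
$\tp _\fy (\omega )$ is an isomorphism from $M^{p,q}_{(\omega _0)}$ onto
$M^{p,q}_{(\omega _0/\omega )}$.
\end{thm}

The proof in \cite{GT1} starts from an isomorphism between two modulation
spaces of Hilbert type. It moves this isomorphism to $L^2$ by a theorem of
Bony and Chemin \cite{BC}, controls the resulting Weyl symbols, and applies the
Wiener algebra property of a weighted Sj\"ostrand class. In \cite{GT2} the
theorem of Bony and Chemin is replaced, for radial symbols, by inequalities for
weighted gamma functions. The scheme of \cite{GT1} is extended to
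subexponential weights and quasi-Banach spaces in \cite{ACT,TPT}.

The work closest to ours is that of Balazs and Gr\"ochenig \cite{BG} on
multipliers of discrete frames. They dispense with pseudo-differential
operators by working with matrices on the coefficient space, conjugated by the
weight. Their proof uses a coercivity argument, the product of the multipliers
with symbols $\omega$ and $1/\omega$, and the theory of localized frames. It
takes the inverse-closedness of a matrix algebra as an input.

We also work on the coefficient side, but need none of these tools. Let
$\nm \fy {L^2}=1$, $V=V_\fy$ and $P=VV^*$. Since $PV=V$, we have
$$
V\tp _\fy (\omega )=P\omega V=(\omega +[P,\omega ])V .
$$
The point is that the commutator $[P,\omega ]$ is \emph{skew-adjoint}. After
division by $\omega ^{1/2}$ on both sides, $\omega +[P,\omega ]$ becomes $I+S$,
where $S$ is skew-adjoint and its kernel decays rapidly off the diagonal. Such
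an operator is automatically invertible on $L^2(\rr {2d})$, and a short
perturbation argument shows that the kernel of $(I+S)^{-1}-I$ also decays
rapidly. This proves the theorem for all $p$, $q$ and $\omega _0$ at once. About
modulation spaces we use only the inversion formula and the independence of the
window. No duality, density or discretization argument is needed.

Both steps have classical models. The operator $I+S$ has the form $I+Q^*-Q$
with $Q$ idempotent. Kerzman and Stein \cite{KS} used such operators to pass
from an oblique projection to an orthogonal one. The decay of the inverse is a
simple case of the Wiener lemmas of Jaffard, Kurbatov and Sun \cite{Ja,Ku,Su}.
We prove it in full, by conjugating with a slowly varying weight as Combes and
Thomas did \cite{CT}. What appears to be new is the reduction of the lifting
theorem to $I+S$, and the resulting formula for the inverse.

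Section \ref{sec1} fixes the notation, and Section \ref{sec2} contains the
complete proof of Theorem \ref{main}. Section \ref{sec3} is a supplement. It
shows that the same reduction gives the version in \cite{GT1} for windows in
$M^1_{(v)}$, under a slightly weaker hypothesis. We do not treat the further
results of \cite{GT1} that assume regularity of the symbol or concern general
pseudo-differential operators.

\section{Preliminaries}\label{sec1}

The facts quoted in this section can be found in \cite[Chapter 11]{Gc}. We do
not distinguish between a function and the operator of multiplication by it.

\subsection*{Weight Functions}
Products and real powers of moderate weights are moderate. A moderate weight
$v$ is \emph{submultiplicative} if it is even and $v(X+Y)\le v(X)v(Y)$; then
$v\ge 1$. A weight $m$ is \emph{$v$-moderate} if $m(X+Y)\le Cv(X)m(Y)$. Every
moderate weight is $v$-moderate for $v(X)=(1+|X|)^N$ with $N$ large. We write
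$L^{p,q}_{(m)}$ for the space of measurable functions on $\rr {2d}$ with finite
norm
$$
\nm F{L^{p,q}_{(m)}}=\Big (\int \Big (\int |m(x,\xi )F(x,\xi )|^p\, dx\Big )^{q/p}
d\xi \Big )^{1/q},
$$
where an infinite exponent stands for an essential supremum, and we put
$L^1_{(v)}=L^{1,1}_{(v)}$.

\subsection*{Integral Operators}
A measurable kernel $A$ on $\rr {2d}\times \rr {2d}$ is identified with the
operator $AF(X)=\int A(X,Y)F(Y)\, dY$, and $A^*(X,Y)=\overline {A(Y,X)}$. If
$|A(X,Y)|\le K(X-Y)$ and $m$ is $v$-moderate, then $|m\, AF|\le C(vK)*|mF|$.
This gives Young's inequality
\begin{equation}\label{young}
\nm {AF}{L^{p,q}_{(m)}}\le C\nm K{L^1_{(v)}}\nm F{L^{p,q}_{(m)}},
\qquad p,q\in [1,\infty ],
\end{equation}
with $C=1$ when $m=v=1$. By Fubini's theorem, the product of two such operators
with majorants in $L^1_{(v)}$ has the kernel $\int A(X,Z)B(Z,Y)\, dZ$.

Let $\cK$ be the set of kernels such that $|A(X,Y)|\le C_N\eabs {X-Y}^{-N}$ for
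every $N$. By \eqref{young}, each $A\in \cK$ is bounded on $L^{p,q}_{(m)}$ for
all moderate $m$ and all $p,q\in [1,\infty ]$.

\subsection*{Modulation Spaces and Toeplitz Operators}
Rescaling $\fy$ multiplies $\tp _\fy (\omega )$ by a positive constant, so we
assume that $\nm \fy {L^2}=1$, and we write $V=V_\fy$. All non-zero Schwartz
windows define the same modulation spaces, with equivalent norms. We may
therefore take $\nm f{M^{p,q}_{(m)}}=\nm {Vf}{L^{p,q}_{(m)}}$.

The map $V$ is continuous from $\mathscr S(\rr d)$ to $\mathscr S(\rr {2d})$,
and $V^*$ is defined by $(V^*F,g)=(F,Vg)$ for $g\in \mathscr S(\rr d)$. The
inversion formula states that $V^*V=I$ on $\mathscr S'(\rr d)$. Taking
$g=\fy _X$, we see that $P=VV^*$ has the kernel
$$
P(X,Y)=(2\pi )^{-d}(\fy _Y,\fy _X),\qquad
|P(X,Y)|=(2\pi )^{-d/2}|V\fy (X-Y)|.
$$
Hence $P^*=P\in \cK$. It follows that for every moderate $m$ the maps
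\begin{equation}\label{bounded}
V\colon M^{p,q}_{(m)}\to L^{p,q}_{(m)}
\quad \text{and}\quad
V^*\colon L^{p,q}_{(m)}\to M^{p,q}_{(m)}
\end{equation}
are bounded, and that
\begin{equation}\label{algebra}
V^*V=I,\qquad PV=V,\qquad V^*P=V^*.
\end{equation}
In this notation \eqref{toeplitz} reads $\tp _\fy (\omega )=V^*\omega V$.

\section{Mapping properties for Toeplitz operators}\label{sec2}

Let $\omega$ be a moderate weight and $\vartheta =\omega ^{1/2}$. We set
$$
S=\vartheta ^{-1}[P,\omega ]\vartheta ^{-1}
=\vartheta ^{-1}P\vartheta -\vartheta P\vartheta ^{-1}.
$$
The kernel of this operator is
\begin{equation}\label{Skernel}
S(X,Y)=\Big (\frac {\vartheta (Y)}{\vartheta (X)}
-\frac {\vartheta (X)}{\vartheta (Y)}\Big )P(X,Y).
\end{equation}
The first factor is real, antisymmetric, and bounded by a power of
$\eabs {X-Y}$ times a constant. Thus $S\in \cK$ and $S^*=-S$.

The following result is Theorem \ref{main}, with $m=\omega _0/\vartheta$,
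together with a formula for the inverse.

\begin{thm}\label{lifting}
Let $m$ be a moderate weight and $p,q\in [1,\infty ]$. Then
$\tp _\fy (\omega )$ is an isomorphism from $M^{p,q}_{(m\vartheta )}$ onto
$M^{p,q}_{(m/\vartheta )}$, and
\begin{equation}\label{inverse}
\tp _\fy (\omega )^{-1}=V^*\vartheta ^{-1}(I+S)^{-1}\vartheta ^{-1}V .
\end{equation}
\end{thm}

The proof requires one lemma.

\begin{lemma}\label{skew}
Let $S$ be any kernel in $\cK$ with $S^*=-S$. Then $I+S$ is boundedly
invertible on $L^{p,q}_{(m)}$ for every moderate $m$ and all
$p,q\in [1,\infty ]$.
\end{lemma}

\begin{proof}
On $L^2$ we have $\Vert (I\pm S)F\Vert ^2=\Vert F\Vert ^2+\Vert SF\Vert ^2$, so
$I+S$ is invertible there and $\Vert (I+S)^{-1}\Vert \le 1$. For
$Y\in \rr {2d}$ put $F_Y=-(I+S)^{-1}S(\cdo ,Y)\in L^2$ and
\begin{equation}\label{Rdef}
R(X,Y)=-S(X,Y)-\int S(X,Z)F_Y(Z)\, dZ .
\end{equation}
This kernel is measurable, as one sees by expanding $F_Y$ in an orthonormal
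basis. Since $R(\cdo ,Y)=F_Y$ almost everywhere, \eqref{Rdef} is the kernel
identity $R+S+SR=0$.

We claim that $R\in \cK$. Fix $N\ge 0$, and choose
$K(X)=C\eabs X^{-N-2d-1}$ such that $|S(X,Z)|\le K(X-Z)$. By dominated
convergence there is an $\ep >0$ such that
$$
\rho (X)=(1+\ep |X|)^N\quad \text{satisfies}\quad
\nm {(\rho -1)K}{L^1}\le \tfrac 12 .
$$
Let $w=\rho (\cdo -Y)$. As $\rho$ is submultiplicative, $w(X)/w(Z)$ lies between
$1/\rho (X-Z)$ and $\rho (X-Z)$. Hence the kernel of $wSw^{-1}-S$ is bounded in
modulus by $((\rho -1)K)(X-Z)$, and this operator has norm at most $1/2$ on
$L^2$. By a Neumann series, $I+wSw^{-1}$ has an inverse of norm at most $2$.

If $G\in L^2$ solves $(I+wSw^{-1})G=-wS(\cdo ,Y)$, then $G/w\in L^2$ solves the
equation that defines $F_Y$. Thus $G=wF_Y$, and
$\nm {wF_Y}{L^2}\le 2\nm {\rho K}{L^2}$. We multiply \eqref{Rdef} by $w(X)$, use
$w(X)\le \rho (X-Z)w(Z)$ in the integral, and apply the Cauchy--Schwarz
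inequality. The result is
$$
\rho (X-Y)|R(X,Y)|\le \nm {\rho K}{L^\infty }+2\nm {\rho K}{L^2}^2 ,
$$
which proves the claim.

Consequently $I+R$ is a bounded right inverse of $I+S$ on $L^{p,q}_{(m)}$. The
same argument for $-S$ gives an $R_1\in \cK$ with $R_1-S-SR_1=0$. The adjoint
kernel identity is $R_1^*+S+R_1^*S=0$, so $I+R_1^*$ is a bounded left inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
By \eqref{bounded}, $T=V^*\omega V$ is bounded from $M^{p,q}_{(m\vartheta )}$ to
$M^{p,q}_{(m/\vartheta )}$. By \eqref{algebra},
\begin{align*}
(I+S)\vartheta V&=\vartheta V+\vartheta ^{-1}P\omega V-\vartheta PV
=\vartheta ^{-1}VT&&\text{on }M^{p,q}_{(m\vartheta )},
\\[1ex]
V^*\vartheta (I-S)&=V^*\vartheta -V^*P\vartheta +V^*\omega P\vartheta ^{-1}
=TV^*\vartheta ^{-1}&&\text{on }L^{p,q}_{(m)}.
\end{align*}
Lemma \ref{skew} shows that $I\pm S$ are invertible on $L^{p,q}_{(m)}$. Hence
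$$
L_\pm =V^*\vartheta ^{-1}(I\pm S)^{-1}\vartheta ^{-1}V
$$
are bounded from $M^{p,q}_{(m/\vartheta )}$ to $M^{p,q}_{(m\vartheta )}$. The
first identity gives $L_+T=V^*V=I$, and the second gives $TL_-=V^*V=I$. So $T$
is invertible, with inverse $L_+=L_-$.
\end{proof}

\begin{rem}
The space $L^{p,q}$ entered only through its solidity and \eqref{young}. The
same proof therefore applies to the modulation spaces built on any solid Banach
function space $\mathscr B$ for which $L^1_{(v)}*\mathscr B\subseteq \mathscr B$
holds continuously with some polynomial weight $v$. The symbol need not be
smooth.
\end{rem}

\section{Windows in modulation spaces}\label{sec3}

We now allow windows outside the Schwartz class. The next result is proved in
\cite{GT1} under the stronger assumption $\fy \in M^1_{(v_0v_1)}$. Here
$M^1_{(v)}=M^{1,1}_{(v)}$.

\renewcommand{\rubrik}{Theorem \ref{lifting}$'$}
\begin{tom}
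Let $v_0$ and $v_1$ be submultiplicative, let $\omega$ be $v_0$-moderate, and
let $m$ be $v_1$-moderate. Put $\vartheta =\omega ^{1/2}$ and
$v=v_0^{1/2}v_1$. If $\fy \in M^1_{(v)}\setminus \{0\}$, then
$\tp _\fy (\omega )=V^*\omega V$ is an isomorphism from
$M^{p,q}_{(m\vartheta )}$ onto $M^{p,q}_{(m/\vartheta )}$ for all
$p,q\in [1,\infty ]$.
\end{tom}

Let $W_{(v)}$ be the set of measurable $K\ge 0$ such that
$$
\sum _{j\in \mathbf Z^{2d}}v(j)K_j<\infty ,\qquad \text{where}\quad
K_j=\sup _{j+[0,1)^{2d}}K .
$$
It is contained in $L^1_{(v)}\cap L^2$. We use two standard facts about a window
$\fy \in M^1_{(v)}$ with $\nm \fy {L^2}=1$. First, \eqref{bounded} and
\eqref{algebra} hold for all $v$-moderate weights, with the same kernel formula
for $P=VV^*$ \cite[Theorem 11.3.7]{Gc}. Second, $|V\fy |\in W_{(v)}$
\cite[Proposition 12.1.11]{Gc}.

Only the decay estimate in Lemma \ref{skew} has to be changed. We use
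commutators with slowly varying cut-offs, an idea taken from Sj\"ostrand
\cite{Sj}; see \cite{Ku,Su} for results of this type.

\renewcommand{\rubrik}{Lemma \ref{skew}$'$}
\begin{tom}
Let $v$ be submultiplicative, and let $S$ be a kernel such that $S^*=-S$ and
$|S(X,Y)|\le K(X-Y)$ for some $K\in W_{(v)}$. Then $I+S$ is boundedly invertible
on $L^{p,q}_{(m)}$ for every $v$-moderate $m$ and all $p,q\in [1,\infty ]$.
\end{tom}

\begin{proof}
Define $F_Y$ and $R$ as in the proof of Lemma \ref{skew}. By \eqref{young} and
the last paragraph of that proof, it suffices to find $H\in L^1_{(v)}$ with
$|R(X,Y)|\le H(X-Y)$.

Choose $\ep >0$ such that $K_\ep (U)=\min (1,\ep |U|)K(U)$ has norm at most
$1/4$ in $L^1_{(v)}$. Put
$$
\chi _Z(X)=e^{-\ep |X-Z|}\quad \text{and}\quad \cN F(Z)=\nm {\chi _ZF}{L^2}.
$$
Then $\cN K\in L^1_{(v)}$, because $\cN K(Z)\le C\sum _jK_je^{-\ep |Z-j|}$. From
$$
|\chi _Z(X)-\chi _Z(X-U)|\le \min (1,\ep |U|)\big (\chi _Z(X)+\chi _Z(X-U)\big )
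$$
and Minkowski's inequality we get, for $F\in L^2$,
$$
\nm {[S,\chi _Z]F}{L^2}\le (K_\ep *\cN F)(Z)+\tfrac 14\cN F(Z).
$$
Now $(I+S)\chi _ZF_Y=-\chi _ZS(\cdo ,Y)+[S,\chi _Z]F_Y$, and
$\Vert (I+S)^{-1}\Vert \le 1$ on $L^2$. Taking norms and absorbing the term
$\frac 14\cN F_Y$, we obtain
$$
\cN F_Y\le 2(\cN K)(\cdo -Y)+2K_\ep *\cN F_Y .
$$
Since $\cN F_Y$ is bounded and $\nm {2K_\ep }{L^1}\le 1/2$, iteration gives
$$
\cN F_Y\le H_0(\cdo -Y),\qquad
H_0=2\sum _{n\ge 0}(2K_\ep )^{*n}*\cN K .
$$
The series converges in the convolution algebra $L^1_{(v)}$.

Finally, $c=\int \chi _Z(U)^2\, dZ$ does not depend on $U$. Inserting this
integral and applying the Cauchy--Schwarz inequality in $U$, we find
$$
\int K(X-U)|F_Y(U)|\, dU\le c^{-1}\int \cN K(X-Z)\, \cN F_Y(Z)\, dZ .
$$
By \eqref{Rdef} we may take $H=K+c^{-1}(\cN K)*H_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}$'$]
We may assume that $\nm \fy {L^2}=1$. The weights $m\vartheta$ and
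$m/\vartheta$ are $v$-moderate, so \eqref{bounded} and \eqref{algebra} hold for
both. By \eqref{Skernel}, $|S(X,Y)|\le K(X-Y)$ with
$K=Cv_0^{1/2}|V\fy |\in W_{(v_1)}$. Lemma \ref{skew}$'$, applied with $v_1$ in
place of $v$, shows that $I\pm S$ are invertible on $L^{p,q}_{(m)}$. The proof of
Theorem \ref{lifting} now applies without change.
\end{proof}

\end{document}
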